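\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{{\rm e}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Contact process on scale-free percolation]{The contact process on scale-free percolation with finite-variance degrees: survival probability and extinction time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the contact process with infection rate $\lambda$ on supercritical scale-free percolation in $\R^d$, with edge decay exponent $\alpha$ and degree tail exponent $\gamma>2$. We determine how the survival probability vanishes as $\lambda\to0$. For $d<\alpha<2d$ it is of exact order $\lambda^{2\gamma-1}/\log(1/\lambda)^{(\gamma-1)(1+\Delta)}$, where $\Delta=1/\log_2(2d/\alpha)$. For $\alpha>2d$ and $\gamma<d$ it equals $\lambda^{1+2d(\gamma-1)/(d-\gamma)+o(1)}$, so the critical exponent depends on the dimension and differs from that of non-spatial networks with the same degrees. For $d<\alpha<2d$ we also prove that the extinction time in a box is exponential in the volume for every $\lambda>0$, which answers a question of Barnier, Hoscheit, Salvi and Vergu.
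\end{abstract}

\maketitle

\section{Introduction}

Whether an infection takes hold in a population depends on the network along which it travels. Scale-free percolation, defined on the lattice in \cite{DHH} and in continuum space in \cite{DW}, is a model for networks that have both hubs and a geography. Its edge probabilities decay with a power $\alpha$ of the distance, and its degrees have a power-law tail of index $\gamma$. Dalmau and Salvi \cite{DS} proved that it is scale-free and has positive clustering for almost every configuration of points. They proposed it as a model of the French cattle trade network, with a view to studying epidemics.

The standard model of a recurrent infection is the contact process, in which infected vertices recover at rate $1$ and infect each neighbour at rate $\lambda$. Two quantities describe an outbreak:
\begin{itemize}
\item the {\it survival probability} $\Gamma(\lambda)$ of an infection started at a typical vertex;
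\item the {\it extinction time} in a large finite portion of the network.
\end{itemize}

Both are well understood on scale-free networks without geometry. The infection can survive for every $\lambda>0$ \cite{BBCS,CD}, and on the configuration model the extinction time is exponential \cite{MMVY}. For the local limit of that model, Mountford, Valesin and Yao \cite{MVY} proved that, with $\ell:=\log(1/\lambda)$,
\begin{equation}\label{tree}
\Gamma(\lambda)\asymp\begin{cases}\lambda^{1/(2-\gamma)}&\text{if }1<\gamma\le3/2,\\ \lambda^{2\gamma-1}\ell^{-(\gamma-1)}&\text{if }3/2<\gamma\le2,\\ \lambda^{2\gamma-1}\ell^{-2(\gamma-1)}&\text{if }\gamma>2.\end{cases}
\end{equation}

For spatial graphs with $\gamma<2$, the order of $\Gamma$ was found for hyperbolic random graphs in \cite{LMSV}, for a class of geometric graphs in \cite{GG}, and for scale-free percolation by Barnier, Hoscheit, Salvi and Vergu \cite{BHSV}. In these graphs hubs are very close to one another, and the answer is always one of the first two expressions in \eqref{tree}.

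When $\gamma>2$, hubs are typically far apart and the infection has to cross the bulk of the graph between them. This case is not covered by those results. For $\gamma>2$ and $\alpha<2d$, \cite{BHSV} bounds the extinction time in a box of volume $V$ from below by $\exp\{cV/(\log V)^A\}$, and leaves open whether the logarithm is a real effect. Jahnel, L\"uchtrath and M\"onch \cite{JLM} pointed out that, when long edges are rare, survival for all $\lambda$ should require degrees with infinite $d$-th moment, and proved survival under this condition in a related model.

\subsection{Our contribution}
We determine the behaviour of $\Gamma$ for $\gamma>2$ in the whole supercritical phase (Theorem \ref{main}). In the {\it small-world} regime $\alpha<2d$ we find its exact order. The power of the logarithm varies continuously with $\alpha$, and tends to the one in \eqref{tree} as $\alpha\downarrow d$. In the {\it large-world} regime $\alpha>2d$ the power of $\lambda$ itself changes, and it diverges as $\gamma\uparrow d$. We also remove the logarithm from the extinction time bound of \cite{BHSV} (Theorem \ref{time}).

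The heuristic is as follows. A hub of degree $K$ holds the infection for a time $\e^{c\lambda^2K}$, and can therefore send it to a graph distance of order $\lambda^2K/\ell$. It starts an outbreak if it finds a larger hub within this range. The distance to such a hub is of order $(\log K)^\Delta$ in the small world and $K^{\gamma/d}$ in the large world. This determines a critical degree $K$, and $\Gamma(\lambda)\approx\lambda K^{1-\gamma}$ is the probability that the first infected vertex infects a neighbour of that degree.

To prove this we need estimates on graph distances beyond the available ones. The sharp upper bound of \cite{BL} assumes that all nearest-neighbour edges are present, and the lower bound of \cite{LLPS} has the exponent $\Delta$ only when $\alpha/d<\gamma-1$. For the lower bounds on $\Gamma$ we adapt the hierarchical constructions of \cite{Ber,Bis04} and the dynamic renormalisation of \cite{GM}. For the small-world upper bound we use the longest-edge recursion of \cite{Tra,Bis11,LLPS}, but we apply it to an $\ell^{\alpha/d}$-norm of the ball and treat a hub as a ball with a head start. This reaches all $\gamma>2$.

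In the large world the range of a hub contains many smaller hubs, which sustain each other. We control them by a multiscale analysis in the spirit of Klein \cite{Kle}. The way we group hubs is inspired by cumulative merging \cite{MS}, and the geometric input by greedy lattice animals \cite{CGGK}.

\subsection{Structure of the paper}
Section \ref{sec:model} contains the definitions and the results. The lower bounds on $\Gamma$ are proved in Section \ref{sec:lower} and the upper bounds in Section \ref{sec:upper}. Section \ref{sec:time} treats the extinction time. The standard tools (A1)--(A6) are stated in Appendix \ref{app}.

\section{Model and main results}\label{sec:model}

\subsection{The model}
Let $d\ge1$, $\alpha>d$ and $\tau>1$. The graph $G$ is built as follows.
\begin{itemize}
\item Its vertices form a Poisson process $\eta$ of intensity $\nu$ in $\R^d$.
\item They carry i.i.d.\ weights with $P(W>w)=w^{-(\tau-1)}$ for $w\ge1$, as in \cite{DW,BHSV}.
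\item Each pair $x,y$ is joined independently with probability $p_{x,y}=1-\exp\{-W_xW_y\|x-y\|^{-\alpha}\}$.
\end{itemize}
We write $\P$ for its law, and $\P_0$ when a vertex with an independent weight is added at the origin. Let $\nu_c$ be the critical intensity for the existence of an infinite component. We denote by $D_x$ the degree of $x$, by $B(x,r)$ a ball in the graph distance and by $\cB_r(x)$ a Euclidean ball. An {\it $h$-cube} is a set $h(z+[0,1)^d)$ with $z\in\Z^d$.

Put $a:=\alpha/d$ and $\gamma:=a(\tau-1)$. We always assume $\gamma>2$. We call $U_x:=W_x^{1/a}$ the {\it strength} of $x$, and write $U(A):=\sum_{x\in A}U_x$. For $u\ge1$ and $0<b\le a$,
\begin{equation}\label{basic}
P(U>u)=u^{-\gamma},\qquad p_{x,y}\le1\wedge\Big(\frac{U_xU_y}{\|x-y\|^d}\Big)^b,\qquad\int_{\R^d}p_{x,y}\,{\rm d}y=c_0U_xU_y\,,
\end{equation}
where the strengths are held fixed in the integral. When $\alpha>2d$ we fix $b\in(2,a\wedge\gamma)$ once and for all. In that case
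\begin{equation}\label{long}
\E\big[\#\{\text{edges longer than $s$ with an endpoint in a given set of volume }V\}\big]\le CVs^{d-db}.
\end{equation}

We use the graphical construction of the contact process. Each vertex carries recovery marks at rate $1$, and each oriented edge carries arrows at rate $\lambda$. An {\it infection path} moves forward in time, jumps along finitely many arrows and avoids recovery marks. Let $\Gamma(\lambda)$ be the probability, averaged over $\P_0$, that the process started from $\{0\}$ never dies out. The constants $c,C>0$ may change from line to line. Outside Theorem \ref{time} and its proof, they do not depend on $\lambda$.

\subsection{Results on the survival probability}

\begin{theorem}\label{main}
Let $\gamma>2$ and $\nu>\nu_c$.
\begin{itemize}
\item[(a)] Let $d<\alpha<2d$ and $\Delta:=1/\log_2(2d/\alpha)$. There are $c,C>0$ such that, for all small $\lambda$,
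$$
c\,\frac{\lambda^{2\gamma-1}}{\log(1/\lambda)^{(\gamma-1)(1+\Delta)}}\le\Gamma(\lambda)\le C\,\frac{\lambda^{2\gamma-1}}{\log(1/\lambda)^{(\gamma-1)(1+\Delta)}}\,.
$$
\item[(b)] If $\alpha>2d$ and $\gamma<d$, then
$$
\lim_{\lambda\to0}\frac{\log\Gamma(\lambda)}{\log\lambda}=1+\frac{2d(\gamma-1)}{d-\gamma}\,.
$$
\end{itemize}
\end{theorem}

\begin{remark}
For $\alpha>2d$ and $\gamma\ge d$, the bound \eqref{final} below shows that $\Gamma(\lambda)=O(\lambda^k)$ for every $k$. We do not determine the subpolynomial corrections in (b), and we do not treat the boundary cases $\gamma=2$ and $\alpha=2d$.
\end{remark}

\subsection{Results on the extinction time}
Let $\mathcal T_n$ be the extinction time of the process on the subgraph induced by $[0,n]^d$, started with all vertices infected.

\begin{theorem}\label{time}
Let $\gamma>2$, $d<\alpha<2d$ and $\nu>\nu_c$. For every $\lambda>0$ there is $c>0$ such that $\P(\mathcal T_n\ge\e^{cn^d})\to1$ as $n\to\infty$.
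\end{theorem}

\section{Survival probability: lower bounds}\label{sec:lower}

A {\it star of size $D$} is a vertex together with $D$ chosen neighbours, its leaves. It is {\it lit} if at least $\lambda D/100$ leaves are infected. The next lemma is a version of \cite[Lemmas 3.1 and 3.2]{MVY}.

\begin{lemma}\label{star}
There are $c_1,C_1>0$ such that the following holds for $\lambda\le1/2$. Let two stars of sizes $D\le D'$ have centres joined by a path of at most $m$ edges, where $m\ge1$ and $\lambda^2D\ge C_1m\ell$. If the first is lit at time $0$, then both are lit at time $\lceil\e^{c_1\lambda^2D}\rceil$ with probability at least $1-\e^{-c_1\lambda^2D}$. If its centre is infected at time $0$, then it is lit at time $1$ with probability at least $c_1$.
\end{lemma}

\begin{proof}
Suppose that $k=\lceil\lambda D/100\rceil$ leaves are infected at time $0$. With probability at least $1-\e^{-ck}$, a quarter of them have no recovery mark in $[0,1]$. These reinfect the centre at a rate $r\ge\lambda k/4$. The time that the centre spends healthy in $[0,1]$ is then dominated by a sum of $1+J$ independent exponentials of rate $r$, with $J$ Poisson of mean $1$. This sum has exponential moment $2\e$ of order $r/2$, so it exceeds $1/2$ with probability at most $2\e^{1-r/4}$.

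If the centre is infected half of the time, each of the other $D-k$ leaves is infected at time $1$ independently with probability at least $\e^{-1}(1-\e^{-\lambda/2})\ge\lambda/8$. This proves the last claim. It also shows that a lit star is lit one time unit later with probability at least $1-C\e^{-c\lambda^2D}$.

The infection crosses a given edge in unit time with probability at least $c\lambda$. So whenever the first star is lit, the second is lit $m+2$ units later with probability at least $(c\lambda)^{m+2}$. The probability that they are not both lit at an integer time $t$ is thus at most
$$
2Ct\,\e^{-c\lambda^2D}+\exp\big\{-(c\lambda)^{m+2}\lfloor t/(m+2)\rfloor\big\}.
$$
It remains to take $c_1$ small and then $C_1$ large.
\end{proof}

\begin{proposition}\label{growth}
Consider the model with intensity $\nu_1>\nu_c$. Let $v(r)=\exp\{cr^{1/\Delta}\}$ in case (a) and $v(r)=cr^d$ in case (b), with $c$ small. With positive $\P_0$-probability, $B(0,r)$ meets at least $v(r)$ unit cubes for all large $r$.
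\end{proposition}

\begin{proof}[Proof of the lower bounds in Theorem \ref{main}]
Split $\eta$ into independent Poisson processes $\eta_1,\dots,\eta_5$ of positive intensities, where $\eta_1$ has intensity $\nu_1>\nu_c$. Let $\Phi(r):=(v(r)/\log^2r)^{1/\gamma}$.

On the event of Proposition \ref{growth} for $\eta_1$, the number of points of $\eta_2$ that have strength at least $\Phi(r)$ and are adjacent to the ball of radius $r$ is Poisson with mean at least $c\log^2r$. Such a point has a Poisson number of neighbours in $\eta_3$, with mean at least $c\Phi(r)$. By Borel--Cantelli there are $r_0$ and an event $\mathcal G$ of positive probability, not depending on $\lambda$, on which the following holds. For every integer $r\ge r_0$, some $x_r\in B(0,r+1)$ has degree at least $c\Phi(r)$.

Put $K_r:=\lceil C_1\lambda^{-2}(2r+3)\ell\rceil$. Then $c\Phi(r)\ge K_r$ for all $r>r_\lambda$, where
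$$
r_\lambda=\lceil C\ell^\Delta\rceil\ \text{ in case (a)},\qquad r_\lambda=\big\lceil(C\ell/\lambda)^{2\gamma/(d-\gamma)}\big\rceil\ \text{ in case (b)}.
$$
Let $K=K_{r_\lambda}$. By \eqref{basic}, given $\mathcal G$, with probability at least $cK^{1-\gamma}$ the origin has a neighbour in $\eta_4$ that has $K$ neighbours in $\eta_5$. Redefine $x_{r_\lambda}$ to be this vertex, and view each $x_r$ with $r\ge r_\lambda$ as the centre of a star of size $K_r$.

The first of these stars is lit at time $2$ with probability at least $c\lambda$. By Lemma \ref{star}, all the others are then lit in turn with probability at least $1-\sum_{r\ge r_\lambda}\e^{-cr\ell}\ge1/2$. Hence $\Gamma(\lambda)\ge c\lambda K^{1-\gamma}$, which gives both lower bounds.
\end{proof}

\subsection{Proof of Proposition \ref{growth} in the small world}\label{sec:cores}
Choose $\beta<1$ with $\nu_1\beta^{d/\alpha}>\nu_c$. Write the graph as a union of {\it blue} and {\it red} edges, independent given the weighted vertices, by multiplying the exponent in $p_{x,y}$ by $\beta$ and by $1-\beta$. By scaling, the blue graph is supercritical. By (A4) and the ergodic theorem, its unique infinite component meets a fraction $2\vartheta>0$ of the unit cubes.

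Let $L_0$ be a large integer, and set $\sigma_k:=\vartheta L_k^d\prod_{j<k}2^{-j-3}$. Let $L_{k+1}$ be the largest multiple of $L_k$ with $L_{k+1}^\alpha\le\sigma_k^2/\log^2\sigma_k$. With $q:=2d/\alpha$, induction shows that these numbers are well defined and that
$$
0\le q\log L_k-\log L_{k+1}\le C(k^2+\log\log L_0),\qquad\log L_k\ge q^k(\log L_0-C\log\log L_0).
$$
In particular $\log\sigma_k\ge cq^k\log L_0$.

A {\it $k$-box} is a cube of side $L_k$ with integer corners. A $0$-box is {\it good} if it contains a set, its {\it core}, of at least $\sigma_0$ vertices in distinct unit cubes, any two of which are joined by a blue path that has at most $m$ edges and stays within distance $m$ of the box. The core is chosen by a translation-covariant rule. If $L_0$ and then $m$ are large, a $0$-box is good with probability at least $1/2$.

A $(k+1)$-box is tiled by $k$-boxes, its children. It is good if at least a fraction $2^{-k-3}$ of its children are good and any two of their cores are joined by a red edge. Its core is the union of these cores. The core of a good $k$-box thus meets at least $\sigma_k$ unit cubes, and has graph diameter less than $2^k(m+1)$.

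The cores of the children do not depend on the red edges between different children. So the probability that two of them fail to be joined is at most $e_k:=\sigma_k^4\exp\{-c\log^2\sigma_k\}$, and $\sum_ke_k\le1/8$ for large $L_0$. Averaging over the children, we find a position for which
$$
\P(\text{the child in this position is good and the parent is not})\le2^{-k-3}+e_k\,.
$$
By translation invariance we can choose deterministic boxes $Q_0\subset Q_1\subset\cdots$ in these relative positions. They are all good with probability at least $1/2-1/4-1/8=1/8$. On this event, for $x$ in the core of $Q_0$, the ball $B(x,2^k(m+1))$ meets at least $\exp\{cq^k\}$ unit cubes for every $k$. Since $q^k=(2^k)^{1/\Delta}$, the claim under $\P_0$ follows from (A1). \qed

\subsection{Proof of Proposition \ref{growth} in the large world}
Here $d\ge3$. Fix $\nu_0\in(\nu_c,\nu_1)$.

\begin{lemma}\label{seed}
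For every $\delta>0$ there are $M$, $m$ and an arbitrarily large $\rho$ with the following property. Add a vertex $x$ of strength at least $M$ to the model with intensity $\nu_0$, and let $\|z-x\|=\rho$. With probability at least $1-\delta$, a path of at most $m$ edges in $\cB_{2\rho}(x)$ joins $x$ to a vertex of strength at least $M$ in $\cB_{\rho/10}(z)$.
\end{lemma}

\begin{proof}
Cover the annulus $\{1\le\|y\|\le2\}$ by balls of radius $1/10$ centred at points $z_1,\dots,z_k$ of it. An infinite component exists almost surely. So for large $M$, a vertex of strength $M$ added at $0$ lies in it with probability larger than $1-\delta^k$.

Let $S_R$ be the component of $0$ in the graph induced by $\cB_R(0)$. Given this graph, the number of neighbours of $S_R$ outside the ball is Poisson, with mean $J_R$ say. The conditional probability that the component of $0$ is finite is at least $\e^{-J_R}$. By L\'evy's $0$--$1$ law, $J_R\to\infty$ almost surely on the event that it is infinite.

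The number of these neighbours with strength at least $M$ is Poisson with mean at least $M^{-\gamma}J_R$. By \eqref{long}, they all lie in $\cB_{2R}(0)$ with probability tending to $1$. Let $E_i$ be the event that $0$ is joined inside $\cB_{2R}(0)$ to a vertex of strength at least $M$ in $\cB_{R/10}(Rz_i)$. For large $R$, the FKG inequality gives $\prod_iP(E_i^c)\le P(\bigcap_iE_i^c)<\delta^k$, so $P(E_i^c)<\delta$ for some $i$. Take $\rho=R\|z_i\|$ and $m$ large, and use rotation invariance and monotonicity in the strength of $x$.
\end{proof}

{\it Sprinkling.} Let $\eta_0$ be a Poisson process of intensity $\nu_0$. Give each oriented edge $(z,z')$ of $\Z^d$ two {\it private} Poisson processes of intensity $\varepsilon$ in the region $\mathcal R_z:=\cB_{4\rho}(\rho z)$. The regions have bounded overlap. We can therefore fix $\varepsilon\in(0,\nu_0)$, independently of $\rho$, so that the total intensity is at most $\nu_1$. Apply Lemma \ref{seed} with $\delta^{\varepsilon/\nu_0}=1/8$, and condition on the origin having strength at least $M$.

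We grow a set $S$ of discovered vertices, starting from $\{0\}$. A {\it step} at $z$ uses one private process. Put $S':=S\cap\cB_{12\rho}(\rho z)$, and discover the private points adjacent to $S'$. Then, $m$ times in a row, discover the new points of $\eta_0\cap\mathcal R_z$ adjacent to the points found in the preceding round.

Suppose that $x\in S'$ has strength at least $M$, that $\cB_{2\rho}(x)\subset\mathcal R_z$, and that $\|y-x\|=\rho$. Call a vertex of strength at least $M$ in $\cB_{\rho/10}(y)$ a {\it target}. We claim that, given the past, the step discovers a target with probability at least $7/8$.

Let $\varphi$ be the probability that a weighted point is adjacent to $S'$, as a function of that point. Only vertices of $S'$ have been tested against $\eta_0\cap\mathcal R_z$. Hence its undiscovered points contain a Poisson process $\chi$ of intensity $\nu_0(1-\varphi)$, whose edges are unrevealed. Call a further point {\it useful} if it is a target, or is joined to a target through $\chi$ by at most $m$ edges. Given the graph on $\chi$, the number of useful private points adjacent to $S'$ is Poisson, with mean $\varepsilon X$ say.

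Now take a fresh process of intensity $\nu_0$ in $\mathcal R_z$. Its points not adjacent to $S'$ form a copy of $\chi$. On a path from $x$ as in Lemma \ref{seed}, the last vertex outside $\chi$ is a useful neighbour of $S'$. Therefore $E[\e^{-\nu_0X}]\le\delta$. Jensen's inequality gives $E[\e^{-\varepsilon X}]\le\delta^{\varepsilon/\nu_0}$, which is the claim.

{\it Exploration.} A {\it seed} for $z$ is a discovered vertex of strength at least $M$ in $\cB_{\rho/5}(\rho z)$. If $x$ is a seed for $z$ and $z'$ is a neighbour of $z$, then $\rho z'-x$ is a sum of two vectors of length $\rho$. Two steps at $z$ along these vectors produce a seed for $z'$ with conditional probability at least $3/4$. By discarding some successes at random, we make this probability exactly $3/4$.

Let generation $0$ be $\{0\}$. Try every edge from generation $k$ to a site outside generations $0,\dots,k$, and let the endpoints of the successful ones form generation $k+1$. The generations are distributed as the graph-distance spheres of bond percolation with parameter $3/4$. By (A5), with positive probability the first $k$ generations contain at least $ck^d$ sites for all large $k$.

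Within a generation, treat the edges in $2d\cdot20^d$ batches, according to their direction and to $z$ modulo $20$. Points discovered for one edge do not belong to the sets $S'$ of another edge of the same batch. So each batch increases the largest graph distance from $0$ to a vertex of $S$ by at most $2(m+1)$. The seeds of the first $k$ generations thus lie in $B(0,Ck)$, and seeds of distinct sites lie in distinct unit cubes. \qed

\section{Survival probability: upper bounds}\label{sec:upper}

An event holds {\it with overwhelming probability} (w.o.p.) if its complement has probability $O(\lambda^k)$ for every $k$. In this section the added vertex is called $o$ and is placed uniformly in $[0,1)^d$, which does not change $\Gamma$. The law of the graph then has the square-integrable density $|\eta\cap[0,1)^d|/\nu$ with respect to $\P$. So statements that hold w.o.p.\ under $\P$ remain valid. Throughout, $\lambda$ is small.

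Given the graph, the survival probability is at most $\lambda D_o$. Summing over self-avoiding paths with (A1), \eqref{basic} and $E[U^2]<\infty$, we get, for every fixed $n$,
\begin{equation}\label{near}
\E\big[D_o+U_o\,;\,B(o,n)\text{ contains a vertex of strength}>u\big]\le C_nu^{1-\gamma}.
\end{equation}

\subsection{Infection paths}
Let $\delta>0$ be small and then $N\ge2\gamma$ be large. Constants may depend on both. Set
$$
\theta:=\lceil\lambda^{-\delta}\rceil,\qquad u_i:=\lambda^{-2}\theta^{i-1},\qquad T_0:=\lceil\lambda^{-dN-1}\rceil.
$$
Let $H$ be the graph induced by the window $[-\lambda^{-N},\lambda^{-N}]^d$. Let $H_i$ be its subgraph induced by the strengths at most $u_i$, and let $d_i$ be the graph distance in $H_i$.

A vertex of strength $u$ has a Poisson number of neighbours, with mean $Cu$. It has a Poisson number of stronger neighbours, with mean $Cu^{2-\gamma}\le C$. By (A2), w.o.p.
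\begin{equation}\label{reg}
|H|\le T_0/2,\quad\text{and each $x\in H$ has $D_x\le CU_x+\ell^2$ and at most $2\ell^2$ stronger neighbours.}
\end{equation}
In this subsection we fix such a graph. Orient each edge towards its stronger endpoint. The oriented adjacency matrix of $H_0$ has row sums at most $2\ell^2$ and column sums at most $Cu_0$. Hence the operator norm $\varrho$ of the adjacency matrix of $H_0$ satisfies $\lambda\varrho\le C\lambda\ell\sqrt{u_0}\le\lambda^{\delta/3}$.

For integers $R_i$ and $T_i\ge T_0$, consider the following property.
\begin{itemize}
\item[$(\mathrm P_i)$] For each $x\in H_i$, the probability that some infection path in $H_i$ started in $\{x\}\times[0,1]$ reaches $d_i$-distance $R_i$ from $x$, or time $T_i$, is at most $T_i^{-3}$.
\end{itemize}
Let $\cC\subset H\setminus H_0$. A {\it bridge} is an infection path that jumps out of a vertex of $\cC$ at a time $\le1$, jumps into a vertex of $\cC$ at a time $\ge0$, and avoids $\cC$ in between. It may consist of a single jump. It is {\it light} if its interior vertices lie in $H_0$.

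\begin{lemma}\label{paths}
\begin{itemize}
\item[(i)] $(\mathrm P_0)$ holds with some $R_0$ that does not depend on $\lambda$.
\item[(ii)] Under $(\mathrm P_i)$, the probability that an infection path in $H_i$ started in $\{x\}\times[0,1]$ reaches $d_i$-distance $nR_i$, or time $nT_i$, is at most $T_i^{-n}$.
\item[(iii)] With probability at least $\exp\{-C|\cC|-C(|\cC|\wedge\ell^2)\lambda^2U(\cC)\}$, every vertex of $\cC$ has a recovery mark in $[0,1]$ and there is no light bridge.
\end{itemize}
\end{lemma}

\begin{proof}
(i) There are at most $|H|\varrho^n$ walks of $n$ steps from $x$. An infection path follows a given one with probability at most $2\lambda^n$. It does so and sits at the last vertex at time $T$ with probability at most $\e^{1-T}(\lambda T)^n/n!$. The probability in $(\mathrm P_0)$ is therefore at most $2|H|\lambda^{\delta R_0/3}+|H|\e^{1-T_0/2}$.

(ii) Cut the path when it first reaches distance $R_i$ or time $T_i$. Restart from the current vertex and the current unit time interval, and repeat. This gives $n$ disjoint occurrences of events as in $(\mathrm P_i)$. Each restart can be chosen in at most $|H|(T_i+1)\le T_i^2$ ways, and the BK inequality concludes.

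(iii) A bridge follows a given walk of $n$ steps with probability at most $n\lambda^n\le1/2$. Let $w_n$ be the number of such walks with ends in $\cC$ and interior in $H_0$. By FKG, the probability in question is at least $\exp\{-|\cC|-2\sum_nn\lambda^nw_n\}$.

For $y\in H_0$, let $f(y)$ be its number of neighbours in $\cC$. By \eqref{reg}, $w_1\le4\ell^2|\cC|$, and for $n\ge2$
$$
w_n\le\varrho^{n-2}\|f\|_2^2\le\varrho^{n-2}\|f\|_\infty\|f\|_1\le C\varrho^{n-2}(|\cC|\wedge\ell^2)U(\cC).\qedhere
$$
\end{proof}

We use (iii) through the following {\it blocking rule}. Let $B\subset H$, and suppose that
\begin{itemize}
\item every vertex of $\cC$ has a recovery mark in $[0,1]$;
\item there is no bridge with interior in $B$;
\item no infection path in $B\setminus\cC$ lasts throughout $[-T,0]$ or throughout $[1,T+1]$.
\end{itemize}
Then no infection path in $B$ lasts throughout $[-T,T+1]$. Indeed, such a path would visit $\cC$ in both time intervals. It cannot stay at one vertex of $\cC$ during $[0,1]$, so it would contain a bridge. All three conditions are decreasing events.

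\subsection{The small world}
Let $\alpha<2d$ and $\zeta:=1/\Delta\in(0,1)$, so that $2^\zeta=2/a$. Add a vertex $x$ of strength $u$, and define
$$
\cU_k:=\Big(\sum_{y\in B(x,k)}U_y^a\Big)^{1/a},\qquad g_k(u):=\E[\cU_k].
$$
Add a second vertex $y$ of strength $v$, and put $n_k(u,v):=\int\P(y\in B(x,k))\,{\rm d}y$. These quantities are nondecreasing in $k$, $u$ and $v$.

\begin{proposition}\label{ball}
For all $k,u,v\ge1$ we have $g_k(u)\le u\,\e^{Ck^\zeta}$ and $n_k(u,v)\le uv\,\e^{Ck^\zeta}$.
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}(a)]
Let $R=\lfloor c\ell^\Delta\rfloor$, with $c$ so small that $\e^{CR^\zeta}\le\theta$. Explore $B(o,R)$ sphere by sphere. The probability of meeting an edge longer than $s$ is at most
$$
R\,\E[1\wedge C\cU_R^as^{d-\alpha}]\le CR\theta s^{(d-\alpha)/a}.
$$
So for large $N$, the inclusion $B(o,R)\subset H$ and \eqref{reg} hold with probability $1-O(\lambda^{2\gamma})$. We assume both.

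Call a vertex a {\it hub} if its strength exceeds $u_0$. If $B(o,R_0)$ contains no hub, the survival probability is at most $T_0^{-3}$ by $(\mathrm P_0)$.

Let $\mathcal A$ be the event that $B(o,R_0)$ contains a hub and $B(o,R)$ contains at least two. On $\mathcal A$, take a geodesic $o=x_0,\dots,x_n$ to a nearest hub. Then $n\le R_0$, and $x_n$ is the strongest vertex on it. Another hub is joined to some $x_i$ by at most $R$ edges, avoiding the other $x_j$. Given the $x_j$, by Proposition \ref{ball} this has probability at most $C\theta U_{x_n}u_0^{1-\gamma}$. Summing over paths with (A1),
$$
\E[U_o;\mathcal A]\le C\theta u_0^{1-\gamma}E[U^2;U>u_0]\le C\theta u_0^{3-2\gamma}.
$$
Since $D_o\le C\ell^2U_o$, the contribution of $\mathcal A$ to $\Gamma$ is at most $C\ell^2\theta^{2\gamma-2}\lambda^{4\gamma-5}$. As $\gamma>2$, this is $O(\lambda^{2\gamma-1+c})$ when $\delta$ is small.

In the remaining case $B(o,R)$ contains exactly one hub $z$, and $z\in B(o,R_0)$. Apply the blocking rule with $\cC=\{z\}$ and $T=T_0$. By Lemma \ref{paths} and FKG, each time interval of length $2T_0+1$ is blocked with probability at least $c\exp\{-C_2\lambda^2U_z\}$, for a constant $C_2$. Define $K$ by
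$$
\exp\{C_2\lambda^2K\}=T_0^{R/(4R_0)},\qquad\text{so that}\qquad K\asymp\lambda^{-2}\ell^{1+\Delta}.
$$

Suppose that $U_z\le K$, and put $T:=T_0^2\lceil T_0^{R/(4R_0)}\rceil$. An infection path stays in $B(o,R)$ up to time $T$ with probability at most $\e^{-cT_0}$. A path that reaches distance $R$ before then contains a piece in $H_0$ covering a distance at least $R/2-1$. By Lemma \ref{paths}(ii), this has probability at most
$$
|H|\,T\,T_0^{-\lfloor(R/2-1)/R_0\rfloor}\le T_0^{5-R/(4R_0)}\le\lambda^{2\gamma}.
$$
Finally, by \eqref{near} the case $U_z>K$ contributes at most $C\lambda K^{1-\gamma}$, which is the required order.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ball}]
{\it Two inequalities.} If $y\in B(x,k)$, a geodesic from $x$ to $y$ has an edge of length at least $\|x-y\|/k$. Say that this edge is preceded by $j$ others. Explore the ball of radius $j$ around $x$, ignoring $y$. Then explore the ball of radius $k-1-j$ around $y$ among the remaining points. By (A1), the second ball is dominated by an independent unrestricted one. The long edge joins it to the last sphere of the first ball, and these edges are still unrevealed. Hence
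$$
\P(y\in B(x,k))\le\sum_{j<k}\E\Big[1\wedge\big(k^d\,\cU_j\,\cU'_{k-1-j}\|x-y\|^{-d}\big)^a\Big],
$$
where $\cU'$ refers to $y$ and is independent of $\cU$. Integrating in $y$ gives
\begin{equation}\label{rec1}
n_k(u,v)\le Ck^d\sum_{j<k}g_j(u)\,g_{k-1-j}(v).
\end{equation}

Let $v\in\{2,4,8,\dots\}$. The number of vertices of $B(x,k)\setminus\{x\}$ with strength in $(v/2,v]$ is an integer with mean at most $Cm_v$, where $m_v:=v^{-\gamma}n_k(u,v)$. By subadditivity and concavity of $t\mapsto t^{1/a}$,
\begin{equation}\label{rec2}
g_k(u)\le u+C\sum_vv\,\big(m_v\wedge m_v^{1/a}\big).
\end{equation}

{\it A test function.} Fix $\gamma'\in(2,\gamma)$. Let $\phi(t):=At^\zeta-A'\log(1+t)$, where $A':=2(d+5)/(2-a)$. For $A$ large, $\phi$ is increasing and concave on $[0,\infty)$, it satisfies $(2-a)At^\zeta\le(\gamma'-a)\phi(t)$, and $\phi'(t)\ge1/t$ for $t\ge1$. Since $2^\zeta=2/a$, for $t_0$ large we have
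\begin{align}
2\phi(t/2)&\le a\phi(t)-(d+5)\log t&&\text{for }t\ge t_0,\label{phi1}\\
a\phi(T+s)-a\phi(T)&\le aA(2^\zeta-1)s^\zeta\le(\gamma'-a)\phi(s)&&\text{for }0\le s\le T.\label{phi2}
\end{align}

{\it Induction.} We show by induction on $k$ that $g_k(\e^{\phi(t)})\le\e^{\phi(t+t_0k)}$ for all $t\ge0$. This is an equality for $k=0$. For $k\ge1$, write $u=\e^{\phi(t)}$, $v=\e^{\phi(s)}$ and $T=t+t_0k$. By \eqref{rec1},
$$
m_v\le CT^{d+1}v^{-\gamma}\max_{0\le j\le k}\exp\big\{\phi(t+t_0j)+\phi(s+t_0(k-j))\big\}.
$$

If $s\ge T$, concavity bounds the exponent by $\phi(T)+\phi(s)$. Then $vm_v\le CT^{d+1}\e^{\phi(T)}v^{2-\gamma}$. As $v\ge\e^{\phi(T)}$, these terms sum to at most $CT^{-2}\e^{\phi(T)}$.

If $s<T$, the exponent is at most $2\phi((T+s)/2)$. By \eqref{phi1} and \eqref{phi2},
$$
vm_v^{1/a}\le CT^{-2}\e^{\phi(T)}v^{(\gamma'-\gamma)/a},
$$
which is summable over dyadic $v$.

Since $\phi(t)\le\phi(T)-1/T$, \eqref{rec2} now gives $g_k(u)\le\e^{\phi(T)}(\e^{-1/T}+CT^{-2})$, where $C$ does not depend on $t_0$. The bracket is at most $1$ if $t_0$ is large, which closes the induction. The proposition follows from the subadditivity of $\phi$ and \eqref{rec1}.
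\end{proof}

\subsection{The large world}
Let $\alpha>2d$. Fix $\kappa>2$ with $\kappa(1-\gamma/d)<2$, and let $K:=\lambda^{-\kappa}$. We prove that, for all small $\delta$,
\begin{equation}\label{final}
\Gamma(\lambda)\le C\theta^\gamma\lambda K^{1-\gamma}.
\end{equation}
The upper bound in Theorem \ref{main}(b) follows by letting $\delta\to0$ and then $\kappa\uparrow2d/(d-\gamma)$.

At scale $h$, call a vertex {\it weak} if its strength is at most $h^{d/b}$. Consider a set of vertices in an $h$-cube with $\sum U_x^b\le2\ell^2h^d$. By \eqref{basic}, a point of strength $u$ at distance $r$ from the cube is adjacent to this set with probability at most
\begin{equation}\label{cap}
1\wedge\big(2\ell\,u\,h^{d/b}r^{-d}\big)^b.
\end{equation}

\begin{lemma}\label{geo}
There is a fixed power $\Lambda_0$ of $\ell$ such that the following holds in $H$ w.o.p., uniformly in $h\in[\lambda^{-1/d},\lambda^{-N}]$.
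\begin{itemize}
\item[(i)] Each $h$-cube has at most $2\ell^2$ vertices of strength at least $h^{d/\gamma}$, and its weak vertices satisfy $\sum U_x^b\le2\ell^2h^d$.
\item[(ii)] For each $h$-cube, the paths of weak vertices that start in it and have at most $h$ edges visit at most $\Lambda_0$ $h$-cubes altogether.
\item[(iii)] Each connected set $A$ meets at most $\Lambda_0^2\big(1+|A|/h+h^{-d/b}U(A)\big)$ $h$-cubes.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from (A2).

(ii) We first treat paths whose edges have length at most $h$. For $s=1,2,4,\dots$, say that an edge has {\it scale} $s$ if its length lies in $(s/2,s]$. Mark an $s$-cube if it contains an endpoint of such an edge. By \eqref{long}, a mark has probability at most $Cs^{2d-db}$. The $s$-cubes split into $3^d$ classes, within each of which the marks are independent. So w.o.p.\ every $s^{b-1}$-cube that meets the window meets at most $C\ell^2$ marked $s$-cubes, for all $s\le2h$.

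Follow a path of at most $h$ edges, each of length at most $h$. Whenever it is about to take an edge of scale $s>s_0$ from an $s$-cube $Q$, go straight to the end of its last edge of scale $s$ that starts in $Q$. The resulting polygonal line uses each marked cube at most once. Its length $\mathcal L$ therefore satisfies
$$
\mathcal L\le s_0h+C\ell^2\sum_{s_0<s\le2h}s\,(1+\mathcal Ls^{1-b})\le s_0h+C\ell^2h+C\ell^2s_0^{2-b}\mathcal L.
$$
With $s_0=\ell^{3/(b-2)}$ we obtain $\mathcal L\le\Lambda_1h$, where $\Lambda_1$ is a power of $\ell$.

Now condition on the weighted vertices, and assume (i). A {\it link} is a pair of $h$-cubes, possibly equal, joined by an edge longer than $h$ between weak vertices. Links are independent. The expected number of links at a given cube is at most $q:=C\ell^4h^{2d-db}\le\lambda^c$.

Start from the given cube. Repeatedly collect a new link that has an end within distance $\Lambda_1h$ of that cube, or of an end of a collected link. The probability of collecting $k=\lceil\ell\rceil$ links is at most $(Ck\Lambda_1^dq)^k\le\e^{-c\ell^2}$. If the procedure stops earlier, all the paths in (ii) stay within distance $\Lambda_1h$ of $2k$ cubes. This proves (ii), and we may take $\Lambda_0\ge\ell^3$.

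(iii) Let $x$ be a vertex that is not weak. Given the weighted vertices, the number of cubes containing a weak neighbour of $x$ is a sum of independent indicators. By \eqref{cap}, its mean is at most $C(1+\ell U_xh^{d/b-d})$. Since $b>2$ and $U_x>h^{d/b}$, w.o.p.\ this number is at most $C\ell^2U_xh^{-d/b}$ for every such $x$.

Walking around a spanning tree of $A$, choose $C(1+|A|/h)$ vertices so that every vertex of $A$ is within $h$ steps, inside $A$, of a chosen one. From a weak vertex of $A$, walk towards a chosen vertex, and stop just before the first vertex that is not weak. The walk ends in one of $C(1+|A|/h)+C\ell^2h^{-d/b}U(A)$ cubes, to each of which we apply (ii). The vertices of $A$ that are not weak number at most $h^{-d/b}U(A)$.
\end{proof}

By the choice of $\kappa$, there is $\varepsilon\in(0,1)$ with $u^{1-\gamma/d}\le\lambda^{-2+\varepsilon}$ for all $1\le u\le K$. Let $I:=\max\{i:u_i\le K\}$, which stays bounded as $\lambda\to0$. Put $\Lambda:=\lceil\ell^4\Lambda_0^2\rceil$ and $\Theta:=\Lambda^2\theta$. For $1\le i\le I$, define
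$$
T_i:=T_{i-1}^\Theta,\qquad R_i:=20\Lambda\Theta R_{i-1},\qquad h_i^d:=u_i^\gamma\theta^{-\gamma-1}.
$$
For small $\delta$ we have
\begin{equation}\label{scales}
R_i\le\theta^{i+1}=\theta^2\lambda^2u_i\le h_i,\qquad u_i\le h_i^{d/b},\qquad h_i^{d/\gamma}\le u_{i-1}.
\end{equation}

From now on we assume \eqref{reg}, and the conclusions of Lemma \ref{geo} at the $O(\ell)$ scales used below. Parts (i) and (ii) at scale $h_i$ give:
\begin{equation}\label{G1}
\text{every $d_i$-ball of radius $R_i$ has at most $\Lambda$ vertices outside $H_{i-1}$.}
\end{equation}
Next, let $A\subset H_i$ be connected. For $w=2^j/\lambda\le u_i$ with $j\ge0$, count its vertices of strength in $[w,2w)$ by parts (i) and (iii) at scale $w^{\gamma/d}$. This yields
$$
U(A)\le|A|/\lambda+4\ell^2\Lambda_0^2\sum_w\big(w+|A|w^{1-\gamma/d}+w^{1-\gamma/b}U(A)\big).
$$
As $\gamma>b$, the last terms contribute at most $U(A)/2$. For small $\delta$ we conclude that
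\begin{equation}\label{G2}
U(A)\le\Lambda u_i+\lambda^{-2}\theta^{-4}|A|.
\end{equation}

The {\it level} of a vertex is the least $j\ge0$ for which its strength is at most $u_j$, capped at $I+1$.

\begin{proposition}\label{multi}
$(\mathrm P_i)$ holds for all $i\le I$.
\end{proposition}

\begin{proof}
Let $i\ge1$, and assume $(\mathrm P_j)$ for $j<i$. Let $B$ be the $d_i$-ball of radius $R_i$ around $x$.

{\it Leaving the ball.} By \eqref{G1}, at most $\Lambda$ spheres of $B$ contain a vertex of level $i$. A path that reaches distance $R_i$ thus has a piece in $H_{i-1}$ covering a distance at least $6\Theta R_{i-1}$. By Lemma \ref{paths}(ii), this happens before time $T_i$ with probability at most $|H|T_iT_{i-1}^{-6\Theta}\le T_i^{-4}$.

{\it Grouping the hubs.} Let $\cC$ consist at first of the vertices of level $i$ in $B$. As long as possible, add to $\cC$ a vertex $y\in H_i$ of some level $j\ge1$ with $d_i(y,\cC)\le R_j$. Such a vertex satisfies $R_j\le\theta^3\lambda^2U_y$. The final set $\cC$ is therefore contained in at most $\Lambda$ disjoint connected subsets of $H_i$, of total size at most $\Lambda+\theta^3\lambda^2U(\cC)$. Summing \eqref{G2} over them gives $U(\cC)\le2\Lambda^2u_i+U(\cC)/\theta$. Hence
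$$
U(\cC)\le3\Lambda^2u_i,\qquad|\cC|\le U(\cC)/u_0\le3\Lambda^2\theta^i.
$$
The event of Lemma \ref{paths}(iii) thus has probability at least $\exp\{-C\Lambda^2\theta^i\}\ge T_i^{-1/4}$.

{\it Staying in the ball.} Consider a bridge with interior in $B$ that is not light, and let $j\in[1,i-1]$ be the highest level in its interior. The interior is an infection path in $H_j$. By the construction of $\cC$, it reaches $d_j$-distance $R_j$ from its first vertex. If it starts in the time interval $[-s,-s+1]$, where $s\ge0$ is an integer, it also reaches time $0$. By $(\mathrm P_j)$ and Lemma \ref{paths}(ii), such a bridge exists with probability at most
$$
\sum_{j=1}^{i-1}|H|\sum_{s\ge0}T_j^{-\max\{3,\lfloor s/T_j\rfloor\}}\le\sum_{j=1}^{i-1}\frac3{T_j}\le\frac14\,.
$$
Since $B\setminus\cC\subset H_{i-1}$, the third condition of the blocking rule with $T=T_{i-1}$ fails with probability at most $2|H|T_{i-1}^{-3}\le1/4$.

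By FKG, each time interval of length $2T_{i-1}+1$ is blocked with probability at least $T_i^{-1/4}/2$. There are at least $T_i^{1/2}$ disjoint such intervals in $[1,T_i]$. So a path stays in $B$ up to time $T_i$ with probability at most $\exp\{-T_i^{1/4}/2\}\le T_i^{-4}$.
\end{proof}

\begin{proof}[Proof of \eqref{final}]
By \eqref{long}, for large $N$ we have $B(o,K)\subset H$ outside an event of probability $O(K^{-\gamma})$. We assume this inclusion, and take $N$ so large that also $T_0^{-3}\le K^{-\gamma}$.

Whenever $i\le I$ and $o\in H_i$, let $B_i$ be the $d_i$-ball of radius $R_i$ around $o$. If some $B_i$ has no neighbour of level higher than $i$, then the survival probability is at most $T_i^{-3}$ by Proposition \ref{multi}. Otherwise there is a sequence $1\le j_1<\dots<j_k=I+1$ such that
\begin{itemize}
\item either $o$ has level $j_1$, or $o$ has level $0$ and $B_0$ has a neighbour of level $j_1$;
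\item for each $m<k$, the ball $B_{j_m}$ has a neighbour of level $j_{m+1}$.
\end{itemize}

Let $\mathcal F_i$ be generated by the weighted graph on $o$ and the vertices of level at most $i$. The first condition is $\mathcal F_{j_1}$-measurable. By \eqref{near}, the expectation of $U_o$ on it is at most $C\theta^{\gamma-1}u_{j_1}^{1-\gamma}$.

Let $1\le i<j\le I+1$. By \eqref{scales} and Lemma \ref{geo}, $B_i$ lies in at most $\Lambda$ $h_i$-cubes, and in each of them its vertices satisfy $\sum U_x^b\le2\ell^2h_i^d$. This property is $\mathcal F_i$-measurable, and the points of higher level are independent of $\mathcal F_i$. When it holds, we integrate \eqref{cap}. The conditional probability that $B_i$ has a neighbour of level $j$ is then at most
$$
C\Lambda\big(h_i^du_{j-1}^{-\gamma}+\ell h_i^{d/b}u_{j-1}^{1-\gamma}\big)\le C\Lambda\big(\theta^{-1}+\ell\theta^\gamma u_i^{1-\gamma/2}\big)\Big(\frac{u_i}{u_j}\Big)^{\gamma-1}\le\Big(\frac{u_i}{u_j}\Big)^{\gamma-1}
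$$
for small $\delta$. The event just estimated belongs to $\mathcal F_j$, so these bounds multiply along the sequence.

The product telescopes, and gives at most $C\theta^{\gamma-1}K^{1-\gamma}$ for each of the at most $2^I$ sequences. The survival probability given the graph is at most $\lambda D_o\le C\lambda\ell^2U_o$, and \eqref{final} follows.
\end{proof}

\section{Extinction time}\label{sec:time}

\begin{proof}[Proof of Theorem \ref{time}]
By monotonicity we may assume $\lambda\le1/2$. We build a chain of $cn^d$ stars, each of a fixed large size.

{\it Blocks.} Split $\eta$ into $\eta_1,\eta_2,\eta_3$, where $\eta_1$ is supercritical, and apply the construction of Section \ref{sec:cores} to $\eta_1$. Fix a large $k$, and tile space by {\it blocks} of side $3L_k$. A block is {\it fine} if its central $k$-box is good, and it contains a point of $\eta_2$ that is adjacent to the core and has $D:=\lceil\sigma_k^{1/(3\gamma)}\rceil$ neighbours in $\eta_3$ inside the block. These vertices form the star of the block.

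The expected number of points of $\eta_2$ in the $k$-box that are adjacent to the core and have strength at least $\sigma_k^{1/(2\gamma)}$ is at least $c\sigma_k^{1/2}$. So for large $k$, blocks are fine independently with probability at least $1/10$.

Call two fine blocks {\it joined} if a red edge connects their cores. Given the contents of the blocks, this happens independently with probability at least $1-\exp\{-\beta_kr^{-\alpha}\}$. Here $r$ is the distance between the centres in units of blocks, and $\beta_k=c\sigma_k^2L_k^{-\alpha}\to\infty$.

{\it A long path.} For $j\ge1$, let $\varepsilon_j=2^{-j-4}$, $t_j=4^{j+6}$ and $s_j=t_1\cdots t_j$. Let $\pi_1=1/20$ and $\pi_{j+1}=(1-3\varepsilon_j)\pi_j$, so that $\inf_j\pi_j>0$. We claim that, for large $k$, a cube of $s_j^d$ blocks contains a self-avoiding path of at least $\pi_js_j^d$ joined blocks with probability at least $1-\varepsilon_j/2$. For $j=1$ this follows from Chebyshev's inequality and $\beta_k\to\infty$.

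Assume the claim for $j$, and take a cube made of $t^d$ such cubes, where $t_{j+1}\le t\le t_{j+1}t_{j+2}$. By Chebyshev's inequality, more than a fraction $\varepsilon_j$ of them fail with probability at most $2/(t\varepsilon_j)\le\varepsilon_{j+1}/4$. Order the paths in the others. Concatenate them by joining a block in the last fraction $\varepsilon_j$ of each path to a block in the first fraction $\varepsilon_j$ of the next. This fails with probability at most
$$
t^d\exp\big\{-c\beta_k\varepsilon_j^2s_j^{2d}s_{j+2}^{-\alpha}\big\}.
$$
We have $\log s_j\asymp j^2$, $\log(s_{j+2}/s_j)=O(j)$ and $\alpha<2d$. So this bound is at most $\varepsilon_{j+1}/4$ for all $j$, once $k$ is large. The new path covers a fraction at least $\pi_{j+1}$ of the blocks, which proves the claim.

The freedom in the choice of $t$ shows that, with probability tending to $1$, the box $[0,n]^d$ contains a path of at least $cn^d$ joined blocks.

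{\it The infection.} The centres of consecutive stars along this path are connected inside their two blocks by at most $C2^k$ edges, while $D$ grows doubly exponentially in $k$. So Lemma \ref{star} applies for large $k$, with the time step $t_*=\lceil\e^{c_1\lambda^2D}\rceil$. If a star is lit, then it and its neighbours in the chain are lit a time $t_*$ later with probability at least $1-2\e^{-c_1\lambda^2D}$. This uses only the graphical construction in three consecutive blocks.

Declare the site $(i,m)$ open if star $i$ is not lit at time $mt_*$, or if it is lit and this event occurs. Given the past, the sites of each row are $2$-dependent. An open oriented path from row $0$ passes only through lit stars, so (A6) concludes the proof.
\end{proof}

\appendix
\section{Standard tools}\label{app}

\noindent{\bf (A1) Mecke formula and thinning} \cite{LP}. The expectation of a sum over $n$-tuples of distinct Poisson points equals the integral, against the $n$-fold intensity, of the expectation with these points added. If the neighbours of a given finite set are revealed, the remaining points form a Poisson process whose intensity is multiplied by the probability of not being adjacent to that set.

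\smallskip\noindent{\bf (A2) Concentration.} Let $X$ be a sum of independent $[0,1]$-valued variables, or the sum of a $[0,1]$-valued function over a Poisson process. Then $E[\e^X]\le\e^{2E[X]}$, so $P(X>2E[X]+t)\le\e^{-t}$.

\smallskip\noindent{\bf (A3) FKG and BK.} Decreasing events are positively correlated. This holds for the graph, by the Harris inequality for the edges followed by its Poisson version \cite{LP}. It also holds for the graphical construction, ordered by adding arrows and removing recovery marks. The probability that several events asserting the existence of an infection path occur along disjoint paths is at most the product of their probabilities \cite{BG}.

\smallskip\noindent{\bf (A4) Uniqueness} \cite{DW,CL}. For $\nu>\nu_c$ there is almost surely exactly one infinite component.

\smallskip\noindent{\bf (A5) Chemical distance} \cite{AP}. In supercritical bond percolation on $\Z^d$, $d\ge2$, there is $C$ such that the probability that $z$ is connected to $0$ at graph distance more than $C\|z\|$ decays exponentially in $\|z\|$. With the ergodic theorem, it follows that on the event of an infinite cluster at $0$, the graph ball of radius $k$ almost surely has at least $ck^d$ sites for all large $k$.

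\smallskip\noindent{\bf (A6) Oriented percolation} (\cite{LSS} together with \cite{DSc}; see also \cite[Section 5]{MMVY}). There are $p<1$ and $c>0$ with the following property. Suppose that, given the previous rows, the sites in each row of $\{1,\dots,n\}\times\{0,1,\dots\}$ are $2$-dependent and each is open with probability at least $p$. Then, with probability tending to $1$, an open path with steps $(0,1)$ and $(\pm1,1)$ joins row $0$ to row $\lceil\e^{cn}\rceil$.

\end{document}
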